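\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\bs}{\mathbf s}
\newcommand{\ex}{\mathrm e}
\newcommand{\KS}{\mathcal{KS}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ma}{\mathfrak M}
\newcommand{\mi}{\mathfrak m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A mixed second moment over the multiples of a fixed integer]{The second moment of $L(\frac12,\chi)L(\frac12,f\otimes\chi)$ over the multiples of a fixed integer}
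\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic Hecke cusp form for $\SL(2,\Z)$. We evaluate
$$
\sum_{\substack{q\asymp Q\\ r\mid q}}\ \sumb_{\chi \bmod q}\left|L(\tfrac12,\chi)L(\tfrac12,f\otimes\chi)\right|^2
$$
unconditionally, where $\chi$ runs over the even primitive characters and $r$ is a given integer. The error term saves a factor $(Q/r^2)^{1/30}$. The formula therefore holds for every $r\le Q^{1/2-\varepsilon}$, that is, for families of only $Q^{3/2+\varepsilon}$ characters. Chen and Lin had obtained it on average over $r\asymp Q^{\delta_1}$ with $0<\delta_1<0.0004$, assuming Selberg's eigenvalue conjecture. The main tool is a bound for bilinear forms with hyper-Kloosterman sums that improves on the large sieve.
\end{abstract}
\maketitle

\section{Introduction}

The moments of $L$-functions in families are predicted in great detail by the conjectures of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}, but only the lowest cases are theorems. For the characters of a single modulus, mean squares are understood up to degree two. Young \cite{Young} evaluated the fourth moment of $L(\frac12,\chi)$ for prime moduli with a power saving. The second moment of $L(\frac12,f\otimes\chi)$ was evaluated by Blomer and Mili\'cevi\'c \cite{BM} for factorable moduli, and by Kowalski, Michel and Sawin \cite{KMS} for prime moduli.

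In degree three one also averages over the modulus. Conrey, Iwaniec and Soundararajan \cite{CIS} evaluated the sixth moment of $L(\frac12+it,\chi)$ over all conductors $q\asymp Q$ with a short integral over $t$. Conrey, Kwan, Lin and Turnage-Butterbaugh \cite{CKLTB} proved an analogue for cusp forms on $\GL(3)$. The integral over $t$ suppresses the terms of the approximate functional equation in which the two variables have very different sizes. Chandee, Li, Matom\"aki and Radziwi{\l\l} \cite{CLMR} bounded these unbalanced terms, and obtained the sixth moment at the central point with error $O(Q^{2-11/1196+\varepsilon})$.

Our starting point is the work of Chen and Lin \cite{CL}. Fix a holomorphic Hecke cusp form $f$ of weight $\kappa$ for $\SL(2,\Z)$, with normalized eigenvalues $\lambda_f(n)$. Let $\phi^\flat(q)$ be the number of even primitive characters modulo $q$, let $\sum^\flat$ denote a sum over them, and put
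$$
\mathcal E(q)=\sumb_{\chi\bmod q}\left|L(\tfrac12,\chi)L(\tfrac12,f\otimes\chi)\right|^2-\phi^\flat(q)\mathcal P(q).
$$
Here $\mathcal P(q)$ is the conjectured mean value. It is called $g(q)$ in \cite{CL}, and we recall it in Appendix \ref{app}. Assuming Selberg's eigenvalue conjecture, Chen and Lin proved for smooth weights $\Psi_1,\Psi_2$ that
\begin{equation}\label{eq:CL}
\mathop{\sum\sum}_{\substack{(q_1q_2,6)=1\\ (q_1,q_2)=1}}\Psi_1\Big(\frac{q_1}{Q_1}\Big)\Psi_2\Big(\frac{q_2}{Q_2}\Big)\mathcal E(q_1q_2)\ll Q^{2-\delta_1/5},
\end{equation}
where $Q_1Q_2\asymp Q$, $Q_2\asymp Q^{\delta_1}$ and $0<\delta_1<0.0004$.

We show that no average over $q_2$ is needed, that $q_2$ may be almost as large as $q_1$, and that no hypothesis is required. The simplest form of the result is the following.

\begin{cor}\label{cor:sharp}
Fix $\varepsilon>0$. As $Q\to\infty$, uniformly for integers $1\le r\le Q^{1/2-\varepsilon}$,
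$$
\sum_{\substack{q\le Q\\ r\mid q}}\ \sumb_{\chi\bmod q}\left|L(\tfrac12,\chi)L(\tfrac12,f\otimes\chi)\right|^2\sim 2c_f\sum_{\substack{q\le Q\\ r\mid q}}h_q\phi^\flat(q)(\log q)^2,
$$
where $h_q=\prod_{p\mid q}\big(\sum_{j\ge0}(1*\lambda_f)(p^j)^2p^{-j}\big)^{-1}$ and
$$
c_f=L(1,f)^2L(1,\mathrm{sym}^2f)\prod_p\Big(1-\frac1p\Big)^2\Big(1-\frac{\lambda_f(p)}p+\frac1{p^2}\Big)\Big(1+\frac{\lambda_f(p)+2}p+\frac1{p^2}\Big).
$$
\end{cor}

This follows from our main theorem. Given a small $\varepsilon>0$, call $\Psi$ a \emph{weight} if it is smooth, is supported on $[1,2]$ and satisfies $\Psi^{(j)}\ll_jQ^{j\varepsilon}$ for all $j\ge0$. The letter $C$ denotes an absolute constant.

\begin{thm}\label{thm:central}
Let $Q\ge3$, and let $r$ and $k$ be positive integers with $r\le Q^{1/2}$. For every weight $\Psi$,
$$
\sum_{\substack{r\mid q\\ (q/r,k)=1}}\Psi\Big(\frac qQ\Big)\mathcal E(q)\ll \tau(k)\frac{Q^{2+C\varepsilon}}{r}\Big(\frac{r^2}{Q}\Big)^{1/30},
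$$
where $\tau$ is the divisor function. The implied constant is independent of $r$ and $k$.
\end{thm}

\begin{cor}\label{cor:CL}
Let $Q=Q_1Q_2\ge 3$ with $2\le 2Q_2\le Q_1$. For all weights $\Psi_1,\Psi_2$, the left side of \eqref{eq:CL} is unconditionally
$$
\ll Q^{2+C\varepsilon}(Q_2/Q_1)^{1/30}.
$$
The same holds if one or both of the coprimality conditions are dropped.
\end{cor}

These three statements are deduced in the appendix from Theorem \ref{thm:shifted}, which allows shifts.

\begin{rem}\normalfont
(a) For $Q_2\asymp Q^{\delta_1}$ we save $Q^{|1-2\delta_1|/30}$, by the symmetry between $q_1$ and $q_2$. So there is a power saving for every $\delta_1\in[0,1]$ other than $\frac12$. In the range of \eqref{eq:CL} the exponent saved exceeds $0.033$, whereas $\delta_1/5<0.00008$.

(b) The limit $r=Q^{1/2}$ is a natural one. There the family has about $Q^{3/2}$ members, and $Q^{3/2}$ is also the convexity bound for a single term of the moment. We obtain no asymptotic formula for $r\ge Q^{1/2}$, nor for $Q_1\asymp Q_2$ in \eqref{eq:CL}. Our error term is also far from the square-root cancellation predicted in \cite{CFKRS}.
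\end{rem}

\subsection{Sketch of proof}
In this sketch we ignore factors $Q^\varepsilon$ and coprimality conditions. The family has about $Q^2/r$ members. We apply separate approximate functional equations to $|L(\frac12,\chi)|^2$ and $|L(\frac12,f\otimes\chi)|^2$. All four main terms then come from the diagonal. It remains to bound
$$
\sum_{\substack{q\sim Q\\ r\mid q}}\ \sumb_{\chi\bmod q}\ \mathop{\sum\sum}_{\substack{m\sim M,\ n\sim N\\ m\ne n}}a(m)b(n)\chi(m)\overline\chi(n),\qquad N\le M,\quad MN\le Q^3,
$$
where $a$ and $b$ are smooth pieces of $(1*\lambda_f)(m)/\sqrt m$.

If $M$ is not much larger than $Q^{3/2}$, we pass to the complementary divisor of $m\pm n$, as in \cite{CIS}. Otherwise we apply the functional equation to the sum over $m$, as is done in \cite{CLMR} for $M>Q^{5/2}$ and in \cite{CL}. Both variables are then shorter than $Q^{3/2}$, and the root numbers produce the hyper-Kloosterman sum
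$$
\KS(m,n,k;q)=\sumstar_{x\bmod q}\ \sumstar_{y\bmod q}\ex\Big(\frac{mx+ny+k\overline{xy}}q\Big).
$$
The large sieve bounds the resulting bilinear form by $Q^2/r$, which just fails. The next theorem gives a saving for arbitrary coefficients.

\begin{thm}\label{thm:bilinear}
Let $D$ and $r$ be coprime positive integers with $Dr\le Q^{1/2}$, and let $1\le N\le Q^{3/2}$. Let $(a_m)$ and $(b_n)$ be complex sequences supported on $0<|m|,|n|\le N$. For every weight $\Psi$,
$$
\sum_{\substack{r\mid q\\ (q,D)=1}}\frac{\Psi(q/Q)}{\sqrt q}\sum_{m,n}a_mb_n\KS(m,n,\overline D;q)\ll\frac{Q^{2+C\varepsilon}}r\bigg(\Big(\frac{Dr}{Q^{1/2}}\Big)^{1/15}+\Big(\frac N{Q^{3/2}}\Big)^{1/8}\bigg)\|\mathbf a\|_2\|\mathbf b\|_2.
$$
\end{thm}

Its proof starts with the Cauchy--Schwarz inequality and Poisson summation in $m$, keeping the common factor $r$ fixed, as in Luo \cite{Luo} and in \cite{CL}. By a formula of K{\i}ral and Nakasuji \cite{KN}, the off-diagonal terms are pieces of long element Kloosterman sums for $\SL(3,\Z)$. Their sum over the two moduli is a matrix coefficient of two Poincar\'e series on a congruence subgroup. For a suitable parameter $X$, it is smaller than the large sieve bound by a factor $X^{2\vartheta-1}$. Here $\vartheta$ is an exponent towards the Ramanujan conjecture for $\GL(3)$, and we use the known value $\vartheta=\frac5{14}<\frac12$. Cancellation in smooth sums of long element Kloosterman sums was proved by Buttcane \cite{Bu}. Bilinear forms in them were studied by Young \cite{Young2} and by Blomer and Buttcane \cite{BBu}.

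To reach $r=Q^{1/2-\varepsilon}$ we need the norms of the Poincar\'e series with the sharp dependence on $r$ and $N$. We bound them by counting lattice points, in the spirit of Venkatesh \cite{Ve1}. The count is sharp only if $\sum_nb_n\ex(nx)$ vanishes on certain major arcs. We therefore remove these arcs first, and treat them by an elementary uncertainty principle modulo $q$.

\section{A shifted moment}\label{sec:shifted}

Let $\chi$ be an even primitive character modulo $q>1$, and put $\epsilon_\chi=q^{-1/2}\sum_{x\bmod q}\chi(x)\ex(x/q)$. The completed $L$-functions and their functional equations are
\begin{equation}\label{eq:FE}
\begin{aligned}
\Lambda(\tfrac12+s,\chi)&=(q/\pi)^{s/2}\,\Gamma(\tfrac14+\tfrac s2)L(\tfrac12+s,\chi)=\epsilon_\chi\Lambda(\tfrac12-s,\overline\chi),\\
\Lambda(\tfrac12+s,f\otimes\chi)&=(q/2\pi)^{s}\,\Gamma(\tfrac\kappa2+s)L(\tfrac12+s,f\otimes\chi)=i^\kappa\epsilon_\chi^2\Lambda(\tfrac12-s,f\otimes\overline\chi).
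\end{aligned}
\end{equation}
For $\al=(\alpha_1,\alpha_2)$ and $\be=(\beta_1,\beta_2)$ put
\begin{align*}
\Lambda(\chi;\al,\be)&=\Lambda(\tfrac12+\alpha_1,\chi)\Lambda(\tfrac12-\beta_1,\overline\chi)\Lambda(\tfrac12+\alpha_2,f\otimes\chi)\Lambda(\tfrac12-\beta_2,f\otimes\overline\chi),\\
\mathcal G(q;\al,\be)&=\Big(\frac q\pi\Big)^{\frac{\alpha_1-\beta_1}2}\Big(\frac q{2\pi}\Big)^{\alpha_2-\beta_2}\Gamma(\tfrac14+\tfrac{\alpha_1}2)\Gamma(\tfrac14-\tfrac{\beta_1}2)\Gamma(\tfrac\kappa2+\alpha_2)\Gamma(\tfrac\kappa2-\beta_2),
\end{align*}
and $\sigma(m;\al)=\sum_{ge=m}g^{-\alpha_1}e^{-\alpha_2}\lambda_f(e)$. In the region of absolute convergence,
\begin{equation}\label{eq:series}
\Lambda(\chi;\al,\be)=\mathcal G(q;\al,\be)\sum_{m,n\ge1}\frac{\sigma(m;\al)\sigma(n;-\be)\chi(m)\overline\chi(n)}{\sqrt{mn}}.
\end{equation}
The terms $m=n$ give
$$
\Q(q;\al,\be)=\mathcal G(q;\al,\be)\prod_{p\nmid q}\mathcal B_p(\al,\be),\qquad \mathcal B_p(\al,\be)=\sum_{j\ge0}\frac{\sigma(p^j;\al)\sigma(p^j;-\be)}{p^j}.
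$$
By Deligne's bound and a comparison of Euler factors, the product over $p\nmid q$ equals
\begin{equation}\label{eq:euler}
\zeta(1+\alpha_1-\beta_1)\zeta(1+\alpha_2-\beta_2)L(1+\alpha_1-\beta_2,f)L(1+\alpha_2-\beta_1,f)L(1+\alpha_2-\beta_2,\mathrm{sym}^2f)
\end{equation}
times a function that is holomorphic and $O(q^\varepsilon)$ for $\re\alpha_i\ge-\frac15$, $\re\beta_i\le\frac15$. This continues $\Q$ to that region.

Let $\mathfrak S$ be the group of order four generated by the swaps $\alpha_1\leftrightarrow\beta_1$ and $\alpha_2\leftrightarrow\beta_2$. We write $(\pi\al,\pi\be)$ for the image of $(\al,\be)$ under $\pi\in\mathfrak S$, and put
$$
\widetilde\Q(q;\al,\be)=\sum_{\pi\in\mathfrak S}\Q(q;\pi\al,\pi\be).
$$
This is the main term of \cite{CL}. The simple poles along $\alpha_i=\beta_i$ cancel, so $\widetilde\Q$ is holomorphic near the origin.

\begin{thm}\label{thm:shifted}
Let $Q,r,k,\Psi$ be as in Theorem \ref{thm:central}, and let $\alpha_i,\beta_i\ll1/\log Q$ with $Q$ sufficiently large. Then
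$$
\sum_{\substack{r\mid q\\ (q/r,k)=1}}\Psi\Big(\frac qQ\Big)\bigg(\ \sumb_{\chi\bmod q}\Lambda(\chi;\al,\be)-\phi^\flat(q)\widetilde\Q(q;\al,\be)\bigg)\ll\tau(k)\frac{Q^{2+C\varepsilon}}r\Big(\frac{r^2}Q\Big)^{1/30}.
$$
\end{thm}

\section*{Notation and assumptions}
From now on $Q$ is large and $r\le Q^{1/2}$. In estimates, $\varepsilon$ may be replaced by an absolute multiple of itself from one line to the next. A quantity is negligible if it is $O(Q^{-100})$. We write $\ex(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The Mellin and Fourier transforms of $V$ are $\widetilde V$ and $\widehat V$. A star restricts a sum to reduced residues or to primitive characters. The Ramanujan sum is $c_d(m)$. Finally $r_d=r/(r,d)$, so that $r\mid ds$ if and only if $r_d\mid s$.

\section{Preliminary setup}

\subsection{Some lemmas}

\begin{lem}\label{lem:afe}
With $\bs=(s_1,s_2)$ we have
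$$
\Lambda(\chi;\al,\be)=\sum_{\pi\in\mathfrak S}\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\Lambda(\chi;\pi\al+\bs,\pi\be-\bs)\frac{ds_1\,ds_2}{s_1s_2}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:FE}, $\Lambda(\chi;\al,\be)$ is invariant under $\mathfrak S$. If $F(\alpha,\beta)$ is entire, symmetric and rapidly decreasing in vertical strips, Cauchy's theorem gives
$$
F(\alpha,\beta)=\frac1{2\pi i}\int_{(1)}\big(F(\alpha+s,\beta-s)+F(\beta+s,\alpha-s)\big)\frac{ds}s.
$$
Apply this to each pair $(\alpha_i,\beta_i)$.
\end{proof}

\begin{lem}\label{lem:orth}
If $(mn,q)=1$, then
\begin{equation}\label{eq:orth}
\sumb_{\chi\bmod q}\chi(m)\overline\chi(n)=\frac12\sum_\pm\sum_{\substack{ds=q\\ s\mid m\pm n}}\mu(d)\phi(s).
\end{equation}
For all integers $m,n$, with $\epsilon_\chi$ defined by the same formula for odd $\chi$,
\begin{equation}\label{eq:gauss}
q^{3/2}\sumstar_{\chi\bmod q}\epsilon_\chi^3\,\overline\chi(mn)=\sum_{\substack{ds=q\\ (d,s)=1}}\mu^2(d)c_d(m)c_d(n)\phi(s)\KS(m,n,\overline d^{\,3};s).
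\end{equation}
\end{lem}

\begin{proof}
For $(x,q)=1$ we have $\sum^*_\chi\chi(x)=\sum_{ds=q,\,s\mid x-1}\mu(d)\phi(s)$, which gives \eqref{eq:orth}. For primitive $\chi$ and every $m$ we have $q^{1/2}\epsilon_\chi\overline\chi(m)=\sum_x\chi(x)\ex(mx/q)$. So the left side of \eqref{eq:gauss} is
$$
\sum_{ds=q}\mu(d)\phi(s)\sumstar_{\substack{x,y,z\bmod q\\ xyz\equiv1\bmod s}}\ex\Big(\frac{mx+ny+z}q\Big).
$$
If a prime $p$ divides $(d,s)$, the substitution $z\mapsto z+q/p$ shows that the inner sum vanishes. Otherwise it factors by the Chinese remainder theorem.
\end{proof}

Distinct reduced fractions whose denominators are multiples of $\rho$ and at most $R$ differ by at least $\rho/R^2$. Gallagher's form of the large sieve therefore gives, for every smooth function $A$ on $\R/\Z$,
\begin{equation}\label{eq:LS}
\sum_{\substack{q\le R\\ \rho\mid q}}\ \sumstar_{x\bmod q}\Big|A\Big(\frac xq\Big)\Big|^2\ll\frac{R^2}\rho\|A\|_2^2+\|A\|_2\|A'\|_2.
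\end{equation}

\begin{lem}\label{lem:mean}
Let $1\le R,T\le Q^{O(1)}$, $\re z_i\ll1/\log Q$ and $|\im z_i|\le Q^\varepsilon$. For every integer $\rho\ge1$,
$$
\sum_{\substack{t\le R\\ \rho\mid t}}\ \sumstar_{\psi\bmod t}\int_{-T}^T\left|L(\tfrac12+z_1+iv,\psi)L(\tfrac12+z_2+iv,f\otimes\psi)\right|^2dv\ll Q^\varepsilon\Big(\frac{R^2T}\rho+(RT)^{3/2}\Big).
$$
Moreover, for $\alpha_i,\beta_i\ll1/\log Q$,
\begin{equation}\label{eq:upper}
\sum_{\substack{q\le2Q\\ \rho\mid q}}\ \sumb_{\chi\bmod q}|\Lambda(\chi;\al,\be)|\ll Q^\varepsilon\Big(\frac{Q^2}\rho+Q^{3/2}\Big).
\end{equation}
\end{lem}

\begin{proof}
The usual deduction of the hybrid large sieve \cite{Ga}, started from \eqref{eq:LS}, gives
$$
\sum_{\substack{t\le R\\ \rho\mid t}}\ \sumstar_{\psi\bmod t}\int_{-T}^T\Big|\sum_{n\le N}c_n\psi(n)n^{-iv}\Big|^2dv\ll\Big(\frac{R^2T}\rho+N\Big)\sum_{n\le N}|c_n|^2.
$$
Apply the approximate functional equation \cite[Theorem 5.3]{IK} to each $L$-function, conjugate the dual sums, and separate the variables by Mellin inversion. This bounds the product by averages of such polynomials, with $N\ll Q^\varepsilon(RT)^{3/2}$ and $c_n\ll Q^\varepsilon n^{-1/2}$. The first claim follows. The second follows from the case $T=1$, by the Cauchy--Schwarz inequality and subharmonicity on discs of radius $1/\log Q$.
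\end{proof}

\subsection{Dissection}
We first take $k=1$ in Theorem \ref{thm:shifted}. Insert \eqref{eq:series} into Lemma \ref{lem:afe}, and separate the terms $m=n$.

\begin{prop}\label{prop:diag}
For $q\asymp Q$ and each $\chi$, the terms $m=n$ contribute $\widetilde\Q(q;\al,\be)+O(Q^{-1/6+\varepsilon})$ to $\Lambda(\chi;\al,\be)$.
\end{prop}

\begin{proof}
The contribution is
$$
\sum_{\pi\in\mathfrak S}\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\Q(q;\pi\al+\bs,\pi\be-\bs)\frac{ds_1\,ds_2}{s_1s_2}.
$$
By \eqref{eq:euler}, the only poles with $\re s_i\ge-\frac16$ are at $s_i=0$ and $s_i=\pm\frac12(\alpha_i-\beta_i)$. Replace each line by the line $\re s_i=-\frac16$ together with the circle $|s_i|=\varepsilon$. The integrand contains the factor $q^{s_1+2s_2}$, so every term involving a line is $O(Q^{-1/6+\varepsilon})$.

For the integral over the two circles we may assume $\alpha_i\ne\beta_i$, by continuity. Consider two terms that differ by the swap $\alpha_i\leftrightarrow\beta_i$. Their zeta factors have poles at opposite values of $s_i$. At these poles both pairs of shifts equal $(\frac{\alpha_i+\beta_i}2,\frac{\alpha_i+\beta_i}2)$, while the factors $1/s_i$ have opposite signs. So these residues cancel. The residue at $\bs=0$ is $\widetilde\Q(q;\al,\be)$.
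\end{proof}

In the terms $m\neq n$ write $m=e_1g_1$ and $n=e_2g_2$. Insert smooth dyadic partitions of unity, so that $e_i\asymp E_i\ge1$ and $g_i\asymp G_i\ge1$. Moving $s_1$ or $s_2$ far to the right shows that we may assume
\begin{equation}\label{eq:ranges}
G_1G_2\le Q^{1+\varepsilon},\qquad E_1E_2\le Q^{2+\varepsilon}.
\end{equation}
Now move both lines to $\re s_i=1/\log Q$, truncate them at height $Q^\varepsilon$, and absorb the powers of $q,e_i,g_i$ into the smooth functions. It remains to bound sums
\begin{equation}\label{eq:S}
S=\sum_{r\mid q}\Psi\Big(\frac qQ\Big)\sumb_{\chi\bmod q}\ \sum_{m\ne n}a_1(m)a_2(n)\chi(m)\overline\chi(n),\qquad a_i(m)=\frac1{\sqrt m}\sum_{eg=m}\lambda_f(e)V_i\Big(\frac e{E_i}\Big)W_i\Big(\frac g{G_i}\Big).
\end{equation}
Here $\Psi$ is a weight, and $V_i,W_i$ are supported on $[\frac12,2]$ and satisfy the same derivative bounds. By symmetry we assume $E_1G_1\ge E_2G_2$.

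Let $Q^{3\varepsilon}\le Z\le Q$, with $\varepsilon$ as in \eqref{eq:ranges}. We call $S$ balanced if $E_1G_1\le Q^{3/2}Z$, and unbalanced otherwise.

\begin{prop}\label{prop:bal}
If $S$ is balanced, then $S\ll Q^{7/4+\varepsilon}(Z/r)^{1/2}$.
\end{prop}

\begin{prop}\label{prop:unbal}
If $S$ is unbalanced, then $S\ll Q^{2+\varepsilon}r^{-1}\big((r^2/Q)^{1/30}+Z^{-1/8}\big)$.
\end{prop}

These are proved in Sections \ref{sec:bal} and \ref{sec:unbal}.

\section{Proof of Theorem \ref{thm:shifted}}

Take $Z=Q^{3\varepsilon}(Q/r^2)^{2/5}$. By Propositions \ref{prop:diag}, \ref{prop:bal} and \ref{prop:unbal}, the error for $k=1$ is
$$
\ll\frac{Q^{2+\varepsilon}}r\Big(Q^{-1/6}+\Big(\frac{r^2}Q\Big)^{1/20}+\Big(\frac{r^2}Q\Big)^{1/30}\Big)\ll Q^{59/30+\varepsilon}r^{-14/15},
$$
as claimed. For general $k$, M\"obius inversion gives a sum over $j\mid k$ of the same expressions with $rj$ in place of $r$. If $rj\le Q^{1/2}$, we use the bound just proved, which decreases with $r$. If $rj>Q^{1/2}$, we use \eqref{eq:upper} and $\widetilde\Q\ll Q^\varepsilon$. These give $O(Q^{3/2+\varepsilon})$, and $Q^{3/2}\le Q^{59/30}r^{-14/15}$. \qed

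\section{Balanced sums}\label{sec:bal}

\subsection{Sums over a congruence}
For a primitive character $\psi$ put
$$
\mathcal L(\psi,v)=\iint_{|y_1|,|y_2|\le Q^\varepsilon}\left|L(\tfrac12+iv+iy_1,\psi)L(\tfrac12+iv+iy_2,f\otimes\psi)\right|dy_1\,dy_2,
$$
and let
$$
\mathcal M(k,T)=\frac1T\sum_{t\mid k}\ \sumstar_{\psi\bmod t}\int_{|v|\le TQ^\varepsilon}\mathcal L(\psi,v)^2\,dv.
$$
For parameters $1\le\rho,H,T\le Q^{O(1)}$ we have
\begin{equation}\label{eq:M}
\sum_{h\le H}\mathcal M(\rho h,T)\ll Q^\varepsilon\big(\rho H^2+(\rho H)^{3/2}T^{1/2}\big).
\end{equation}
Indeed, write $t=\rho_1t_1$ with $\rho_1=(t,\rho)$. Then $t\mid\rho h$ if and only if $t_1\mid h$. By Lemma \ref{lem:mean}, the conductors with a given $\rho_1$ and $t_1\asymp H_1\le H$ contribute $\ll Q^\varepsilon(H/H_1)(\rho_1H_1^2+(\rho_1H_1)^{3/2}T^{1/2})$.

\begin{lem}\label{lem:cong}
Let $d,k\le Q^{O(1)}$ and $u\mid k$. Suppose that either $\mathcal W=1$ and $T=1$, or $\mathcal W(m,n)=\Psi_1(|m\pm n|/Y)$ and $T=1+E_1G_1/Y$, where $\Psi_1$ is a weight and $Y\ge1$. Then
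$$
\sum_{\substack{k\mid m\pm n\\ (m,k)=u,\ (mn,d)=1}}a_1(m)a_2(n)\mathcal W(m,n)\ll\frac{Q^\varepsilon}k\big(\mathcal M(k/u,T)+Q^{1/2}\big).
$$
\end{lem}

\begin{proof}
Multiply $\mathcal W$ by smooth cutoffs that equal $1$ on the supports of $a_1$ and $a_2$. In the coordinates $(\log m,\log n)$ the result is supported on a set of area $O(1/T)$. A derivative in the direction $(1,1)$ costs $Q^\varepsilon$, and one in the direction $(1,0)$ costs $TQ^\varepsilon$. So, up to a negligible error, the function equals $\iint w(v_1,v_2)m^{-iv_1}n^{-iv_2}dv_1dv_2$. Here $w\ll1/T$, and the integral is over $|v_1|\le TQ^\varepsilon$, $|v_1+v_2|\le Q^\varepsilon$.

We may assume $(u,d)=1$. Write $m=um'$ and $n=un'$, and detect $m'\equiv\mp n'$ by characters modulo $k/u$. If such a character is induced by the primitive character $\psi$ modulo $t$, the sum over $m'$ is
$$
\frac{u^{-1/2-iv_1}}{(2\pi i)^2}\int_{(1)}\int_{(1)}\widetilde W_1(z_1)\widetilde V_1(z_2)G_1^{z_1}E_1^{z_2}\sum_{(m',dk/u)=1}\frac{\sigma(um';z_1,z_2)\psi(m')}{m'^{1/2+iv_1}}\,dz_1\,dz_2.
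$$
The series is $L(\frac12+iv_1+z_1,\psi)L(\frac12+iv_1+z_2,f\otimes\psi)$ times a product of Dirichlet polynomials over $p\mid dk$. By Deligne's bound this product is $O(Q^\varepsilon)$ for $\re z_i\ge0$.

Move both lines to $\re z_i=0$. The new integral is $\ll Q^\varepsilon u^{-1/2}\mathcal L(\psi,v_1)$, up to a negligible error. If $t=1$ there is also a residue. It is $\ll Q^\varepsilon(G_1/u)^{1/2}$, and is negligible unless $|v_1|\le Q^\varepsilon$. The sum over $n'$ is treated in the same way.

The terms without residues give $Q^\varepsilon k^{-1}\mathcal M(k/u,T)$, by the Cauchy--Schwarz inequality. In the other terms $t=1$ and $v_1,v_2\ll Q^\varepsilon$. They give $Q^\varepsilon k^{-1}(G_1G_2)^{1/2}$, and we conclude by \eqref{eq:ranges}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bal}}
Put $M_0=Q^{3/2}Z$ and $D_0=Q(rM_0)^{-1/2}\le Q^{1/4}$. By \eqref{eq:orth},
$$
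S=\frac12\sum_\pm\sum_d\mu(d)S_d^\pm,\qquad S_d^\pm=\sum_{r_d\mid s}\phi(s)\Psi\Big(\frac{ds}Q\Big)\sum_{\substack{s\mid m\pm n,\ m\ne n\\ (mn,ds)=1}}a_1(m)a_2(n).
$$

Let $d>D_0$. Restoring the terms $m=n$ costs $O(Q^{2+\varepsilon}/(d^2r_d))$. Lemma \ref{lem:cong} with $k=s$ and $u=1$, followed by \eqref{eq:M}, gives
\begin{equation}\label{eq:larged}
\sum_{d>D_0}|S_d^\pm|\ll Q^\varepsilon\sum_{D_0<d\le2Q}\Big(\frac{Q^2}{d^2r_d}+\frac{Q^{3/2}}{d^{3/2}}+\frac{Q^{3/2}}{dr_d}\Big)\ll Q^\varepsilon\Big(\frac{Q^2}{rD_0}+Q^{3/2}\Big).
\end{equation}

Let $d\le D_0$. Then $s>2$, so the condition $m\ne n$ may be replaced by $m\pm n\ne0$. Since $s\mid m\pm n$, the condition $(mn,s)=1$ is equivalent to $(m,s)=1$. We write
$$
\phi(s)1_{(m,s)=1}=s\sum_{j\mid s}\frac{\mu(j)}j\sum_{\nu\mid(m,s)}\mu(\nu),\qquad\rho=[r_d,j,\nu],
$$
and switch to the complementary divisor $h=|m\pm n|/s$. With $\Psi_1(x)=x\Psi(x)$ and $H=dM_0/Q$ this gives
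$$
S_d^\pm=\frac Qd\sum_{j,\nu\le2Q}\frac{\mu(j)\mu(\nu)}j\sum_{1\le h\ll H}\ \sum_{\substack{\rho h\mid m\pm n\\ \nu\mid m,\ (mn,d)=1}}a_1(m)a_2(n)\Psi_1\Big(\frac{d|m\pm n|}{hQ}\Big).
$$
Split the inner sum according to $u=(m,\rho h)$. The condition $\nu\mid m$ becomes $\nu\mid u$, and then $\rho h/u$ divides $[r_d,j]h$. Write $[r_d,j]=r_dj_1$. Each $j_1$ arises from at most $\tau(r)$ values $j\ge j_1$, and $\sum_{\nu\le2Q}1/\rho\ll Q^\varepsilon/(r_dj_1)$. Lemma \ref{lem:cong} now gives
$$
S_d^\pm\ll\frac{Q^{1+\varepsilon}}d\sum_{j_1\le2Q}\ \sum_{h\ll H}\frac{\mathcal M(r_dj_1h,T_h)+Q^{1/2}}{r_dj_1^2h},\qquad T_h=1+\frac{dE_1G_1}{hQ}\ll\frac Hh.
$$
On a block $j_1\asymp J_1$, $h\asymp H_1$ we treat $j_1h$ as one variable and use \eqref{eq:M}. Up to $Q^\varepsilon$, the block contributes to the double sum at most
$$
\frac{r_d(J_1H_1)^2+(r_dJ_1H_1)^{3/2}(H/H_1)^{1/2}+J_1H_1Q^{1/2}}{r_dJ_1^2H_1}\ll H+(rH)^{1/2}+Q^{1/2}\ll H,
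$$
because $r\le Q^{1/2}\le H$. Hence $S_d^\pm\ll Q^\varepsilon M_0$. Together with \eqref{eq:larged},
$$
S\ll Q^\varepsilon\Big(D_0M_0+\frac{Q^2}{rD_0}+Q^{3/2}\Big)\ll Q^{1+\varepsilon}(M_0/r)^{1/2},
$$
which is the claim. \qed

\section{Unbalanced sums}\label{sec:unbal}

We deduce Proposition \ref{prop:unbal} from Theorem \ref{thm:bilinear}. By \eqref{eq:ranges}, the supports of $a_1$ and $a_2$ are now disjoint, so the condition $m\ne n$ in \eqref{eq:S} is automatic. Mellin inversion and \eqref{eq:FE} give
$$
\sum_ma_1(m)\chi(m)=i^\kappa\epsilon_\chi^3\sum_{e,g}\frac{\lambda_f(e)\overline\chi(eg)}{\sqrt{eg}}V^\dagger\Big(\frac{4\pi^2eE_1}{q^2}\Big)W^\dagger\Big(\frac{\pi gG_1}q\Big),
$$
where, for any $c\le0$,
$$
V^\dagger(y)=\frac1{2\pi i}\int_{(c)}\widetilde V_1(z)\frac{\Gamma(\frac\kappa2-z)}{\Gamma(\frac\kappa2+z)}y^zdz,\qquad W^\dagger(y)=\frac1{2\pi i}\int_{(c)}\widetilde W_1(z)\frac{\Gamma(\frac14-\frac z2)}{\Gamma(\frac14+\frac z2)}y^zdz.
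$$
Taking $c$ large and negative, we truncate at $e\le Q^{2+\varepsilon}/E_1$ and $g\le Q^{1+\varepsilon}/G_1$. Then we take $c=0$ to separate the variables, and detect even characters by $\frac12(1+\chi(-1))$. It suffices to bound
$$
\mathcal U=\sum_{r\mid q}\Psi\Big(\frac qQ\Big)\sumstar_{\chi\bmod q}\epsilon_\chi^3\sum_{0<|m|,|n|\le N}a_mb_n\overline\chi(mn),\qquad N=\frac{Q^{3/2+\varepsilon}}Z,
$$
for coefficients $a_m,b_m\ll Q^\varepsilon|m|^{-1/2}$.

By \eqref{eq:gauss} and $\phi(s)/s=\sum_{j\mid s}\mu(j)/j$, we have $|\mathcal U|\le\sum_{d,j\le2Q}d^{-3/2}j^{-1}|\mathcal U_{d,j}|$, where
$$
\mathcal U_{d,j}=\sum_{\substack{\rho\mid s\\ (s,d)=1}}\frac{\Psi(ds/Q)}{\sqrt s}\sum_{m,n}a_mc_d(m)\,b_nc_d(n)\,\KS(m,n,\overline d^{\,3};s),\qquad\rho=[r_d,j].
$$
This sum is empty unless $(\rho,d)=1$. Put $\delta=(r^2/Q)^{1/30}+(N/Q^{3/2})^{1/8}$. We claim that
\begin{equation}\label{eq:Udj}
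\mathcal U_{d,j}\ll Q^\varepsilon\Big(\frac{Q^2}{d\rho}(dj)^{1/4}\delta+N\Big).
\end{equation}

Suppose that $(dj)^{1/4}\delta\le1$. Apply Theorem \ref{thm:bilinear} with $(Q/d,\rho,d^3)$ in place of $(Q,r,D)$. Since $\rho\le rj$, the factor in large brackets there is at most $(dj)^{1/4}\delta$. In particular the hypotheses hold. As $\sum_m|a_mc_d(m)|^2\ll Q^\varepsilon d$, and likewise for $b_n$, we get \eqref{eq:Udj}.

Suppose that $(dj)^{1/4}\delta>1$. Use $c_d(m)=\sum_{k\mid(d,m)}k\mu(d/k)$, and note that multiplication by $k$ permutes the reduced residues modulo $s$. Then \eqref{eq:LS} gives
$$
\sum_{\substack{s\le2Q/d\\ \rho\mid s,\ (s,d)=1}}\ \sumstar_{x\bmod s}\Big|\sum_ma_mc_d(m)\ex\Big(\frac{mx}s\Big)\Big|^2\ll Q^\varepsilon\sum_{k\mid d}k\Big(\frac{Q^2}{d^2\rho}+\frac Nk\Big)\ll Q^\varepsilon\Big(\frac{Q^2}{d\rho}+N\Big).
$$
The matrix $(\ex(\overline{d^3xy}/s))_{x,y}$ has norm at most $\sqrt s$. So \eqref{eq:Udj} follows from the Cauchy--Schwarz inequality.

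Finally $1/\rho\le(r,d)(r,j)/(rj)$. Summing \eqref{eq:Udj} over $d$ and $j$ gives $\mathcal U\ll Q^\varepsilon(\delta Q^2/r+N)$. Since $N\le Q^{2+\varepsilon}/(rZ)$, the proposition follows. \qed

\section{Bilinear forms with hyper-Kloosterman sums}\label{sec:bilinear}

In this section we prove Theorem \ref{thm:bilinear}, apart from Proposition \ref{prop:spectral}.

\subsection{Set up}
Assume $\|\mathbf a\|_2=\|\mathbf b\|_2=1$. Let $\delta\le1$ be the larger of $(Dr/Q^{1/2})^{1/15}$ and $(N/Q^{3/2})^{1/8}$. Enlarging $N$ if necessary, we put
\begin{equation}\label{eq:param}
N=Q^{3/2}\delta^8,\qquad X=\delta^{-7},\qquad L=\frac{NX}Q=Q^{1/2}\delta.
\end{equation}
Since $Dr\le Q^{1/2}\delta^{15}$, we have
\begin{equation}\label{eq:param2}
\frac{Dr}L\le\delta^{14},\qquad\frac{rL^2}N\le\delta^9,\qquad rL\le Q\delta^{16},\qquad N\le\frac{Q^2}r.
\end{equation}
Let $\Psi_0(q)=q^{-1/2}\Psi(q/Q)$ if $r\mid q$ and $(q,D)=1$, and $\Psi_0(q)=0$ otherwise. For smooth functions $A,B$ on $\R/\Z$ define the symmetric form
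$$
\mathcal S(A,B)=\sum_q\Psi_0(q)\sumstar_{x,y\bmod q}A\Big(\frac xq\Big)B\Big(\frac yq\Big)\ex\Big(\frac{\overline{Dxy}}q\Big).
$$
We must show that $\mathcal S(A,B)\ll\delta Q^{2+\varepsilon}/r$ for $A(x)=\sum a_m\ex(mx)$ and $B(x)=\sum b_n\ex(nx)$. Put $\|A\|_*=\|A\|_2+N^{-1}\|A'\|_2$. The Plancherel formula modulo $q$ and \eqref{eq:LS} give, for all $A$ and $B$,
\begin{equation}\label{eq:trivial}
\mathcal S(A,B)\ll\frac{Q^2}r\|A\|_*\|B\|_*.
\end{equation}
So we may assume that $\delta\le\frac12$.

Fix a smooth even function $\omega\ge0$ of integral $1$, supported on $[-\frac18,\frac18]$. Then $\widehat\omega\ge\frac12$ on $[-1,1]$. Put $\omega_N(x)=N\omega(Nx)$ and $\eta=\omega*\omega$. The function $\eta$ is supported on $[-\frac14,\frac14]$. Its Fourier transform is non-negative, and is at least $\frac14$ on $[-1,1]$.

Define the major arcs
$$
\Ma=\{x\in\R/\Z:\ \|rcx\|\le rL/N\text{ for some integer }1\le c\le L\}.
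$$
Their measure is at most $2rL^2/N\le2\delta^9$. Let $B_1(x)=\sum b_n\widehat\omega(n/N)^{-1}\ex(nx)$, so that $B=B_1*\omega_N$. Let $c_0$ be the mean of $B_1$ over the complement of $\Ma$. Since $\int B_1=0$, the Cauchy--Schwarz inequality on $\Ma$ gives $c_0\ll\delta^{9/2}$. Put
$$
B_0=(B_1-c_0)(1-1_\Ma),\qquad B^\mi=B_0*\omega_N,\qquad B^\Ma=\big((B_1-c_0)1_\Ma\big)*\omega_N.
$$
Then $B=B^\mi+B^\Ma+c_0$, and
\begin{equation}\label{eq:B0}
\|B_0\|_2\ll1,\qquad\int_0^1B_0(x)\,dx=0,\qquad B_0=0\text{ on }\Ma.
\end{equation}
The $j$-th derivatives of $B^\mi$ and $B^\Ma$ have $L^2$-norm $O_j(N^j)$. Decompose $A$ in the same way. By \eqref{eq:trivial},
$$
\mathcal S(A,B)=\mathcal S(A,B^\mi)+\mathcal S(B^\Ma,A^\mi)+\mathcal S(A^\Ma,B^\Ma)+O(\delta Q^2/r).
$$
Theorem \ref{thm:bilinear} therefore follows from the next two lemmas, the second of which applies equally to $A^\mi$.

\begin{lem}\label{lem:major}
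We have $\mathcal S(A^\Ma,B^\Ma)\ll\delta Q^{2+\varepsilon}/r$.
\end{lem}

\begin{lem}\label{lem:minor}
Let $A$ be any smooth function on $\R/\Z$ with $\|A^{(j)}\|_2\ll N^j$ for $j=0,1,2$. Then $\mathcal S(A,B^\mi)\ll\delta Q^{2+\varepsilon}/r$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:major}}
Fix $q$ with $\Psi_0(q)\ne0$. Put $\theta=rL/q$ and $\mathcal Y_j=\{z\bmod q:\|rjz/q\|\le\theta\}$.

Suppose that $(y,q)=1$ and $B^\Ma(y/q)\ne0$. Then $\|rcy/q\|\le2rL/N=2rX/Q$ for some $1\le c\le L$. So $cy\equiv j\bmod q/r$ with $|j|\le4X$, and $j\ne0$ because $c<q/r$. It follows that $j\overline y\equiv c\bmod q/r$, and hence $\overline y\in\mathcal Y_{|j|}$. In the same way, $A^\Ma(x/q)\ne0$ implies $\overline{Dx}\in\mathcal Y_{Dj'}$ for some $1\le j'\le4X$.

We now bound the norm of the matrix $(\ex(zz'/q))$ restricted to $\mathcal Y_j\times\mathcal Y_k$. The function
$$
\sum_{t\in\Z}\widehat\eta\Big(\frac{t-rjz/q}\theta\Big)=\theta\sum_{n\in\Z}\eta(\theta n)\ex\Big(\frac{nrjz}q\Big)
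$$
is non-negative, and is at least $\frac14$ on $\mathcal Y_j$. So for $\beta$ supported on $\mathcal Y_k$,
\begin{align*}
\sum_{z\in\mathcal Y_j}\Big|\sum_{z'}\beta_{z'}\ex\Big(\frac{zz'}q\Big)\Big|^2&\le4rL\sum_n\eta(\theta n)\sum_{z'}\beta_{z'}\overline{\beta_{z'+nrj}}\\
&\ll rL\|\beta\|_2^2\max_{z'}\#\{|n|\le1/\theta:\ z'+nrj\in\mathcal Y_k\}.
\end{align*}
The numbers $rk(z'+nrj)/q$ form a progression with difference $\Delta=r^2jk/q$ in an interval of length $2\Delta/\theta$. It meets $O(1+\Delta/\theta)$ of the intervals $[t-\theta,t+\theta]$ with $t\in\Z$, and has $O(1+\theta/\Delta)$ terms in each. As $\Delta/\theta=rjk/L$, the square of the norm is $O(r^2jk+L^2/(jk))$.

Sum this over the blocks $j\le4X$ and $k=Dj'$, $j'\le4X$. On the supports of $A^\Ma$ and $B^\Ma$, the square of the norm of $(\ex(\overline{Dxy}/q))_{x,y}$ is
$$
\ll r^2DX^4+L^2(\log Q)^2\ll\delta^2Q(\log Q)^2.
$$
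The lemma follows from the Cauchy--Schwarz inequality in $q$ and \eqref{eq:LS}. \qed

\subsection{Proof of Lemma \ref{lem:minor}}
For integers $\nu$ and positive integers $q,q',\ell$ put
\begin{equation}\label{eq:C}
\begin{aligned}
F(q,\nu)&=\sumstar_{y\bmod q}B^\mi\Big(\frac yq\Big)\ex\Big(\frac{\nu\overline y}q\Big),\\
\mathcal C_\ell(q,q')&=\sumstar_{\substack{a\bmod\ell\\ aq\equiv q'\bmod\ell}}F\Big(q,\frac{q'-aq}\ell\Big)\overline{F\Big(q',\frac{\overline aq'-q}\ell\Big)},
\end{aligned}
\end{equation}
where $a\overline a\equiv1\bmod\ell$. By the Plancherel formula and \eqref{eq:LS},
\begin{equation}\label{eq:Fnorm}
\sum_{\substack{q\le2R\\ r\mid q}}\ \sum_{\nu\bmod q}|F(q,\nu)|^2\ll R\Big(\frac{R^2}r+N\Big).
\end{equation}
In a term of $\mathcal C_\ell(q,q')$, the class of $\nu=(q'-aq)/\ell$ modulo $q$ determines $q'$ modulo $q$. Together with $q'$ it determines $a$ modulo $\ell$. The second factor behaves in the same way. So the Cauchy--Schwarz inequality gives
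\begin{equation}\label{eq:Ctriv}
\sum_{\substack{R\le q,q'\le2R\\ r\mid q,\ r\mid q'}}|\mathcal C_\ell(q,q')|\ll R\Big(\frac{R^2}r+N\Big).
\end{equation}
In Section \ref{sec:spectral} we prove the following improvement for smooth sums.

\begin{prop}\label{prop:spectral}
Let $1\le\ell\le L$, and let $\rho\le Q$ be a multiple of $r$. Let $W$ be a smooth function supported on $[1,2]^2$ whose derivatives of order $j$ are $O_j(Q^{j\varepsilon})$. Then
$$
\sum_{\rho\mid q,\ \rho\mid q'}W\Big(\frac qQ,\frac{q'}Q\Big)\mathcal C_\ell(q,q')\ll\frac{Q^{3+\varepsilon}}r\Big(\frac{\ell Q}N\Big)^{-2/7}.
$$
\end{prop}

Put $M=DQ^2/L\ge N\delta^{-9}$. The part of the Fourier series of $A$ with $|m|>M$ has $\|\cdot\|_*\ll N/M$, so we may discard it by \eqref{eq:trivial}. The Cauchy--Schwarz inequality and Poisson summation then give
\begin{align*}
|\mathcal S(A,B^\mi)|^2&\ll\sum_m\widehat\eta\Big(\frac mM\Big)\bigg|\sum_q\Psi_0(q)\sumstar_{x\bmod q}F(q,\overline{Dx})\ex\Big(\frac{mx}q\Big)\bigg|^2\\
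&=M\sum_{(x/q,\,x'/q')}\Psi_0(q)F(q,\overline{Dx})\overline{\Psi_0(q')F(q',\overline{Dx'})}\,\eta\Big(M\Big(\frac xq-\frac{x'}{q'}\Big)\Big).
\end{align*}
Here and below, pairs of reduced fractions are taken modulo simultaneous translation by $\Z$.

For reduced fractions write $x/c\approx x'/c'$ if $Dr\mid xc'-x'c$. This is equality in $\mathbb P^1(\Z/Dr\Z)$, so it is an equivalence relation. For $g\ge1$ put $H_g(x/c)=\Psi_0(gc)F(gc,g\overline x)$, where $x\overline x\equiv1\bmod c$, and
$$
T_g=\sum_{\substack{(\xi,\xi')\\ \xi\approx\xi'}}H_g(\xi)\overline{H_g(\xi')}\,\eta\Big(\frac{Q^2(\xi-\xi')}{g^2L}\Big).
$$
For denominators in the support of $\Psi_0$, multiplication by $D$ is a bijection from all pairs to the equivalent pairs. Indeed, an equivalent pair has a translate with $D\mid x$, unique modulo translation by $D\Z$, and then $D\mid x'$ as well. Hence $|\mathcal S(A,B^\mi)|^2\ll MT_1$.

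Each $T_g$ is non-negative. To see this, write it as the limit of $K^{-1}$ times the sum over all $\xi\approx\xi'$ in $[0,K)$, and use $\widehat\eta\ge0$ on each equivalence class. So $T_1\le\sum_gT_g$. We claim that
\begin{equation}\label{eq:Tg}
\sum_gT_g=\eta(0)\sum_q|\Psi_0(q)|^2\sum_{\nu\bmod q}|F(q,\nu)|^2+2\re\sum_{\substack{\ell\ge1\\ Dr\mid\ell}}\ \sum_{q,q'}\Psi_0(q)\overline{\Psi_0(q')}\,\eta\Big(\frac{\ell Q^2}{Lqq'}\Big)\mathcal C_\ell(q,q').
\end{equation}

The first term comes from $\xi=\xi'$. Now let $\xi=x/c$ and $\xi'=x'/c'$ with $\ell=xc'-x'c>0$. Choose $h=\left(\begin{smallmatrix}x&*\\ c&\overline x\end{smallmatrix}\right)$ and $h'=\left(\begin{smallmatrix}x'&*\\ c'&\overline{x'}\end{smallmatrix}\right)$ in $\SL(2,\Z)$. Then $h^{-1}h'=\left(\begin{smallmatrix}a&*\\ \ell&\overline a\end{smallmatrix}\right)$ for some $a$, which is well defined modulo $\ell$. This matrix sends the row $(q,\nu)=g(c,\overline x)$ to $(q',\nu')=g(c',\overline{x'})$. So
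$$
\nu=(q'-aq)/\ell,\qquad\nu'=(\overline aq'-q)/\ell.
$$
Conversely, take $q,q',a$ as in \eqref{eq:C}. Define $\nu$ by this formula, put $g=(q,\nu)$, choose $h$ with bottom row $(q,\nu)/g$, and put $h'=h\left(\begin{smallmatrix}a&*\\ \ell&\overline a\end{smallmatrix}\right)$. This recovers $g$, and the pair $(\xi,\xi')$ up to translation. Negative $\ell$ give the complex conjugate terms, so \eqref{eq:Tg} holds.

The first term of \eqref{eq:Tg} is $O(Q^2/r)$ by \eqref{eq:Fnorm}. In the second term $\ell\le L$, and $\mathcal C_\ell(q,q')=0$ unless $(q,\ell)=(q',\ell)$. So a divisor of $Dr$ divides $q$ exactly when it divides $q'$. M\"obius inversion over $j\mid D$ therefore leaves sums as in Proposition \ref{prop:spectral}, with $\rho=rj$. Since $\ell Q/N=\ell X/L$, we obtain
$$
|\mathcal S(A,B^\mi)|^2\ll\frac{DQ^2}L\cdot\frac{Q^{2+\varepsilon}}r\bigg(1+\sum_{\substack{\ell\le L\\ Dr\mid\ell}}\Big(\frac{\ell X}L\Big)^{-2/7}\bigg)\ll\frac{Q^{4+\varepsilon}}{r^2}\Big(\frac{Dr}L+X^{-2/7}\Big).
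$$
By \eqref{eq:param} and \eqref{eq:param2}, the last bracket is $O(\delta^2)$. \qed

\section{\texorpdfstring{Bound from the spectral theory of $\GL(3)$}{Bound from the spectral theory of GL(3)}}\label{sec:spectral}

We keep the notation of Section \ref{sec:bilinear} and prove Proposition \ref{prop:spectral}. Put
$$
Y=\frac{\ell Q}N\le X,\qquad J=\frac N{r\ell^2}\ge\delta^{-9}\ge X.
$$
By \eqref{eq:Ctriv} we may assume $Y\ge1$. Let $G=\SL(3,\R)$, and let $U$ be its subgroup of upper triangular unipotent matrices. Let $\iota_1$ and $\iota_2$ embed $\SL(2)$ as the upper left and the lower right block.

\subsection{Long element Kloosterman sums}
An element $\gamma\in G$ with $t=(\gamma^{-1})_{31}>0$ and $t'=-\gamma_{31}>0$ has a unique Bruhat decomposition
$$
\gamma=u\,w(t,t')\,u'^{-1},\qquad w(t,t')=\begin{pmatrix}&&1/t\\ &t/t'&\\ -t'&&\end{pmatrix},\qquad u,u'\in U.
$$
Put $\Phi(u)=B^\mi(u_{12})\ex(-u_{23})$. The next lemma is a form of the formula of K{\i}ral and Nakasuji \cite{KN}. We give the proof, since we need the congruence condition at the end.

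\begin{lem}\label{lem:KN}
Let $l\ge1$, and consider the elements $\gamma\in\SL(3,\Z)$ as above with $(\gamma_{31},\gamma_{32})=l$. They have $t=lq$ and $t'=lq'$ with $q,q'$ integers. For given $q$ and $q'$, summing over their $U(\Z)$-double cosets gives
$$
\sum_\gamma\Phi(u)\overline{\Phi(u')}=l\,\mathcal C_l(q,q').
$$
If $\rho\mid q'$, then $\rho\mid\gamma_{21}$ is equivalent to $\rho\mid q$.
\end{lem}

\begin{proof}
The bottom row of $\gamma$ is $(-lq',ly',\overline a)$, with $(q',y')=(l,\overline a)=1$. Choose $h_2=\left(\begin{smallmatrix}a&*\\ l&\overline a\end{smallmatrix}\right)$ and $h_3=\left(\begin{smallmatrix}y'&*\\ q'&z'\end{smallmatrix}\right)$ in $\SL(2,\Z)$. Then $\iota_2(h_2)\iota_1(h_3)^{-1}$ has the same bottom row. So the cosets $U(\Z)\gamma$ with this bottom row are represented by
\begin{equation}\label{eq:BS}
\gamma=\iota_1(h_1)\iota_2(h_2)\iota_1(h_3)^{-1}=\begin{pmatrix}*&*&*\\ qz'-zaq'&*&*\\ -lq'&ly'&\overline a\end{pmatrix},\qquad h_1=\begin{pmatrix}y&*\\ q&z\end{pmatrix}\in\SL(2,\Z),
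\end{equation}
one for each coprime pair $(q,z)$. The inverse has bottom row $(lq,-ly,a)$ and $(\gamma^{-1})_{21}=q'z-z'\overline aq$. Thus $t=lq$. The last assertion follows from $(z',q')=1$.

Under the right action of $U(\Z)$, the bottom rows are classified by $y'$ modulo $q'$ and $\overline a$ modulo $l$. Let $E_{ij}$ be the elementary matrices. The stabilizer of a bottom row is generated by $\iota_1(h_3)(I+E_{13})\iota_1(h_3)^{-1}$. Since
$$
\iota_2(h_2)(I+E_{13})\iota_2(h_2)^{-1}=I-lE_{12}+aE_{13},
$$
this generator sends $z$ to $z-lq$. So the double cosets correspond to reduced residues $y'\bmod q'$ and $a\bmod l$, together with $z\bmod lq$ prime to $q$.

The bottom rows and first columns of $\gamma$ and $\gamma^{-1}$ give $u_{12}=y/q$, $u'_{12}=y'/q'$ and
$$
u'_{23}-u_{23}=\frac{q'z-z'\overline aq}{lq}+\frac{qz'-zaq'}{lq'}=\frac zq\cdot\frac{q'-aq}l-\frac{z'}{q'}\cdot\frac{\overline aq'-q}l.
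$$
Summing over $z$ in a fixed class modulo $q$ produces the factor $l$ and the condition $aq\equiv q'\bmod l$. As $z\equiv\overline y\bmod q$ and $z'\equiv\overline{y'}\bmod q'$, what remains is \eqref{eq:C}.
\end{proof}

For $k\ge1$ let
$$
\Gamma_k=\{\gamma\in\SL(3,\Z):\ \rho\mid\gamma_{21},\ \ \rho\ell\mid\gamma_{31},\ \ k\ell\mid(\gamma_{31},\gamma_{32})\}.
$$
This is the common stabilizer of the row lattices $\rho\ell\Z\oplus\ell\Z\oplus\Z$ and $k\ell\Z\oplus k\ell\Z\oplus\Z$. So it is a congruence subgroup containing $U(\Z)$. Put
$$
\mathcal K_k=\sum_{\gamma\in U(\Z)\backslash\Gamma_k/U(\Z)}\Phi(u)\overline{\Phi(u')}\,W\Big(\frac t{\ell Q},\frac{t'}{\ell Q}\Big),
$$
where only elements with $t,t'>0$ are counted.

\begin{lem}\label{lem:K}
If $d\mid k$ and $(d,r)=1$, then $\mathcal K_k\ll Q^\varepsilon(\ell Q)^2Y^{5/7}(1+J/d)$.
\end{lem}

We prove this in the next two subsections.

\subsection{The spectral gap}
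Let $\Gamma$ be a congruence subgroup of $\SL(3,\Z)$. Then $L^2(\Gamma\backslash G)$ embeds in the automorphic $L^2$-space of $\GL(3)$ over $\mathbb Q$. We use three known facts.

(i) By Langlands' decomposition and the description of the residual spectrum \cite{MW1,MW2}, $L^2(\Gamma\backslash G)$ is the orthogonal sum of two invariant subspaces. The first, $\mathcal H_\Gamma$, comes from cusp forms and from unitary Eisenstein series with cuspidal data, including those of the Borel subgroup. The second comes from the constants and from Eisenstein series induced from characters of a maximal parabolic subgroup. These last functions have no non-degenerate Whittaker coefficients.

(ii) For a unitary cuspidal representation of $\GL(2)$ or $\GL(3)$, the Langlands exponents at every place have absolute value at most $\frac5{14}$. This is due to Kim and Sarnak \cite{KS}, and in this generality to Blomer and Brumley \cite[Theorem 1]{BBr}. So every representation occurring in $\mathcal H_\Gamma$ is unitarily induced from a representation $\Pi_0$ of $\GL(2,\R)\times\GL(1,\R)$ which is either tempered, or a unitary twist of a complementary series with parameter at most $\frac5{14}$.

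(iii) For such a $\Pi_0$, unit $\mathrm{SO}(2)$-eigenvectors $v,v'$ and $y\ge1$, one has $\langle\Pi_0(\diag(y,1))v,v'\rangle\ll_\varepsilon y^{-1/2+5/14+\varepsilon}$ uniformly. See \cite[Section 9.1]{Ve2}.

\begin{lem}\label{lem:gap}
Fix a compact set $\Omega\subset G$. Let $\mathsf k$ be smooth and supported on $\Omega\diag(Y,1,Y^{-1})\Omega$. Suppose that its derivatives of order at most four on each side are $O(1)$. Then the operator $R(\mathsf k)=\int_G\mathsf k(g)R(g)\,dg$, where $R$ is right translation, has norm $O(Y^{2+5/7+\varepsilon})$ on $\mathcal H_\Gamma$, uniformly in $\Gamma$.
\end{lem}

\begin{proof}
We use Herz's method of majorization. It suffices to treat one induced representation $\Pi$, realized on functions from $K=\mathrm{SO}(3)$ to the space of $\Pi_0$. Let $\Delta_K$ be one plus the positive Casimir operator of $K$. For $x\in K$ write $xg=px'$, with $p$ in the inducing parabolic $P$ and $x'\in K$. Then
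$$
\langle\Pi(g)v,v'\rangle=\int_K\delta_P(p)^{1/2}\langle\Pi_0(p)v(x'),v'(x)\rangle\,dx.
$$
By the Sobolev inequality on $K$, the vectors $v(x)$ and their first $\mathrm{SO}(2)$-derivatives have norm $O(\|\Delta_K^2v\|)$.

Let $\vartheta=\frac5{14}+\varepsilon$. Let $\xi$ be the positive spherical function on $\mathrm{PGL}(2,\R)$ with $\xi(\diag(y,1))\asymp y^{-1/2+\vartheta}$ for $y\ge1$. Summing (iii) over $\mathrm{SO}(2)$-types gives
$$
\langle\Pi(g)v,v'\rangle\ll\|\Delta_K^2v\|\,\|\Delta_K^2v'\|\int_K\delta_P(p)^{1/2}\xi(p)\,dx.
$$
By induction in stages, the integral is the spherical function of $G$ with real parameter $(\vartheta,0,-\vartheta)$. On the support of $\mathsf k$ it is $O(Y^{-2+2\vartheta+\varepsilon})$, by Harish-Chandra's bound \cite[Chapter VII]{Kn}. This support has volume $O(Y^4)$. The lemma follows on writing
$$
\langle\Pi(\mathsf k)v,v'\rangle=\langle\Pi(\Delta_K^2*\mathsf k*\Delta_K^2)\Delta_K^{-2}v,\Delta_K^{-2}v'\rangle.\qedhere
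$$
\end{proof}

\subsection{Proof of Lemma \ref{lem:K}}
Write $\Gamma=\Gamma_k$.

\emph{The test function.} For $v\in U$ put $\omega_U(v)=\omega(v_{12})\omega(v_{23})\omega(v_{13})/\widehat\omega(1)$. Define
$$
\mathsf k\big(v\,w(t,t')\,v'^{-1}\big)=\omega_U(v)\,\omega_U(v')\,W(t/Y,t'/Y),
$$
and $\mathsf k=0$ elsewhere. This function is supported as in Lemma \ref{lem:gap}.

Its left and right derivatives of any fixed order are $O(Q^\varepsilon)$. To see this for a left derivative, conjugate the direction by $v$ and split it into upper triangular, diagonal and lower triangular parts. The first part differentiates in $v$. The second acts through $t\,\partial_t$ and $t'\partial_{t'}$. Conjugation by $w(t,t')^{-1}$ turns the third into an upper triangular matrix of size $O(1/Y)$, which differentiates in $v'$. The coefficients are smooth in $v$, $v'$, $t/Y$, $t'/Y$ with bounded derivatives, so the argument can be iterated. Right derivatives are treated in the same way.

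Let $a_N=\diag(N^{-2/3},N^{1/3},N^{1/3})$ and $\Phi_0(n)=B_0(n_{12})\ex(-n_{23})$. Then
\begin{equation}\label{eq:pretrace}
\mathcal K_k=N^4\iint_{(U(\Z)\backslash U)^2}\Phi_0(n)\overline{\Phi_0(n')}\sum_{\gamma\in\Gamma}\mathsf k(a_N^{-1}n^{-1}\gamma n'a_N)\,dn\,dn'.
\end{equation}
To check this, unfold each double coset and substitute $n=ua_Nv^{-1}a_N^{-1}$, and likewise for $n'$. Then $dn=N^{-2}dv$ and $a_N^{-1}w(t,t')a_N=w(t/N,t'/N)$. The integral over $v$ is
$$
\int_UB_0\Big(u_{12}-\frac{v_{12}}N\Big)\ex(v_{23}-u_{23})\,\omega_U(v)\,dv=\Phi(u).
$$

\emph{Poincar\'e series.} The Dirac measure of $G$ can be written as $\varpi_1*\mathcal D_1+\varpi_2*\mathcal D_2$, with fixed $\varpi_i\in C_c(G)$ and fixed $\mathcal D_i$ in the enveloping algebra \cite[Section 4]{Ar}. Hence $\mathsf k=\sum_{i,j}\varpi_i*\mathsf k_{ij}*\varpi_j^*$, where $\varpi^*(g)=\overline{\varpi(g^{-1})}$ and the $\mathsf k_{ij}$ are derivatives of $\mathsf k$. Put
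$$
\varphi_i(g)=\int_U\Phi_0(n)\varpi_i(a_N^{-1}n^{-1}g)\,dn,\qquad P_i(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma}\varphi_i(\gamma g).
$$
The $P_i$ are continuous and compactly supported on $\Gamma\backslash G$, and \eqref{eq:pretrace} becomes
$$
\mathcal K_k=N^4\sum_{i,j}\int_{\Gamma\backslash G}P_i\cdot R(\mathsf k_{ij})\overline{P_j}.
$$
All quotients carry the measure induced by one fixed Haar measure on $G$.

Since $B_0$ has mean zero, $\Phi_0$ involves only non-degenerate characters of $U(\Z)\backslash U$. By unfolding, $P_i$ is orthogonal to every automorphic form without non-degenerate Whittaker coefficients. So $P_i$ and $\overline{P_i}$ lie in $\mathcal H_\Gamma$, and Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:Kbound}
\mathcal K_k\ll Q^\varepsilon N^4Y^{2+5/7}\max_i\|P_i\|_2^2.
\end{equation}

\emph{The norm of a Poincar\'e series.} We drop the index $i$. We have $\int_U|\varpi(a_N^{-1}n^{-1}g)|\,dn\ll N^{-2}$. So the Cauchy--Schwarz inequality gives
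$$
\int_{U(\Z)\backslash G}|\varphi|^2\ll N^{-2}\|B_0\|_2^2\ll N^{-2}.
$$
Let $\Gamma'$ consist of the elements of $\Gamma$ with bottom row $(0,0,1)$, and put $\Theta(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma'}\varphi(\gamma g)$. These cosets are represented by matrices $\iota_1(h)$, where the $h$ have distinct bottom rows $(c_1,c_2)$. For $n\in U$ with $n_{12}=0$ we have
$$
\varphi(\iota_1(h)ng)=\ex(-c_1n_{13}-c_2n_{23})\,\varphi(\iota_1(h)g).
$$
These characters are orthogonal on $(\R/\Z)^2$, so $\int_{\Gamma'\backslash G}|\Theta|^2=\int_{U(\Z)\backslash G}|\varphi|^2$. Since $P(g)=\sum_{\gamma\in\Gamma'\backslash\Gamma}\Theta(\gamma g)$, the Cauchy--Schwarz inequality and unfolding give
\begin{equation}\label{eq:Pnorm}
\|P\|_2^2\ll N^{-2}\sup_g\#\{\gamma\in\Gamma'\backslash\Gamma:\ \Theta(\gamma g)\ne0\}.
\end{equation}

The count is $\Gamma$-invariant in $g$, so we may assume $\varphi(g)\ne0$. By \eqref{eq:B0}, we then have $g\in na_N\operatorname{supp}\varpi$ for some $n\in U$ with $x=n_{12}\notin\Ma$. A coset $\Gamma'\gamma$ is determined by its bottom row. This row has the form $(r\ell m_1,\ell m_2,m_3)$, with $d\mid m_1$ and $d\mid m_2$. If $\Theta(\gamma g)\ne0$, the bottom row of $\gamma na_N$ is $O(N^{1/3})$. This means that
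$$
m_1\ll\frac N{r\ell}=J\ell,\qquad rm_1x+m_2\ll\frac1\ell=J\,\frac{r\ell}N,
$$
and that there are $O(1)$ choices of $m_3$ for each $(m_1,m_2)$.

Let $\mathcal R\subset\R^2$ be the parallelogram $|m_1|\le\ell$, $|rm_1x+m_2|\le r\ell/N$. It has area $4/J$. It contains no non-zero integer point, because $x\notin\Ma$, $\ell\le L$ and $r\ell/N<1$. So its successive minima satisfy $1\le\lambda_1\le\lambda_2$, and $\lambda_1\lambda_2\asymp J$ by Minkowski's theorem. The integer points $(m_1,m_2)/d$ lie in $O(J/d)\mathcal R$, so their number is
$$
\ll\Big(1+\frac J{d\lambda_1}\Big)\Big(1+\frac J{d\lambda_2}\Big)\ll1+\frac Jd.
$$
Insert this into \eqref{eq:Pnorm} and \eqref{eq:Kbound}, and use $NY=\ell Q$. \qed

\subsection{Proof of Proposition \ref{prop:spectral}}
Let $\mathcal A_j$ be the part of $\mathcal K_1$ with $(\gamma_{31},\gamma_{32})=j\ell$, so that $\mathcal K_k=\sum_{k\mid j}\mathcal A_j$. Suppose that $(j,\rho)=1$. Then $\rho\ell$ divides $\gamma_{31}=-j\ell q'$ if and only if $\rho\mid q'$. So Lemma \ref{lem:KN} gives
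$$
\mathcal A_j=j\ell\sum_{\rho\mid q,\ \rho\mid q'}W\Big(\frac{jq}Q,\frac{jq'}Q\Big)\mathcal C_{j\ell}(q,q').
$$
The sum in the proposition is $\mathcal A_1/\ell$. By M\"obius inversion,
\begin{equation}\label{eq:sieve}
\mathcal A_1=\sum_{\substack{d\le X\\ (d,\rho)=1}}\ \sum_{d'\mid\rho}\mu(d)\mu(d')\mathcal K_{dd'}+O\bigg(\sum_{\substack{j>X\\ (j,\rho)=1}}\tau(j)|\mathcal A_j|\bigg).
\end{equation}
By Lemma \ref{lem:K} and $X\le J$, the first term is
$$
\ll Q^\varepsilon(\ell Q)^2Y^{5/7}J=\frac{\ell Q^{3+\varepsilon}}rY^{-2/7}.
$$

In the second term, \eqref{eq:Ctriv} with $R=Q/j$ gives $\mathcal A_j\ll\ell Q(Q^2/(rj^2)+N)$. Moreover $\mathcal A_j=0$ for $j>2Q/(rL)$. Indeed, in that case $q=rc$ with $c\le L$. Then $\Ma$ contains every point within $1/N$ of $y/q$, so $B^\mi(y/q)=0$. The error term in \eqref{eq:sieve} is therefore
$$
\ll\ell Q^{1+\varepsilon}\Big(\frac{Q^2}{rX}+\frac{NQ}{rL}\Big)\ll\frac{\ell Q^{3+\varepsilon}}{rX}.
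$$
Since $1\le Y\le X$, this proves the proposition. The proofs of Theorems \ref{thm:bilinear} and \ref{thm:shifted} are now complete. \qed

\appendix
\section{Proof of Theorem \ref{thm:central} and its corollaries}\label{app}

The mean value in the introduction is
$$
\mathcal P(q)=\Gamma(\tfrac14)^{-2}\,\Gamma(\tfrac\kappa2)^{-2}\,\widetilde\Q(q;\mathbf 0,\mathbf 0).
$$
So Theorem \ref{thm:central} is the case $\al=\be=\mathbf 0$ of Theorem \ref{thm:shifted}.

For Corollary \ref{cor:CL}, fix $q_2\le2Q_2\le Q_1$. Apply Theorem \ref{thm:central} with $r=q_2$, with $Q_1q_2$ in place of $Q$, and with $k\in\{6q_2,q_2,6,1\}$ according to the coprimality conditions. The sum over $q_1$ is $O(Q^\varepsilon Q_1^2q_2(q_2/Q_1)^{1/30})$. Now sum over $q_2$.

For Corollary \ref{cor:sharp} we need the leading term of $\mathcal P(q)$. Put
$$
R(\bs)=4s_1s_2\,\Gamma(\tfrac14)^{-2}\,\Gamma(\tfrac\kappa2)^{-2}\,\Q(1;\bs,-\bs),
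$$
which is holomorphic near $\mathbf 0$. The integral over two circles in the proof of Proposition \ref{prop:diag} shows that
$$
\mathcal P(q)=\frac{\partial^2}{\partial s_1\partial s_2}\bigg(q^{s_1+2s_2}R(\bs)\prod_{p\mid q}\mathcal B_p(\bs,-\bs)^{-1}\bigg)\bigg|_{\bs=\mathbf 0}.
$$
By the local computation in \cite[Appendix A]{CL},
$$
\mathcal B_p(\mathbf 0,\mathbf 0)=L_p(1,f)L_p(1,\mathrm{sym}^2f)\Big(1+\frac{\lambda_f(p)+2}p+\frac1{p^2}\Big).
$$
With \eqref{eq:euler} this gives $R(\mathbf 0)=c_f>0$. At $\bs=\mathbf 0$ the product over $p\mid q$ equals $h_q=q^{o(1)}$, and its logarithmic derivatives of order at most two are $O((\log\log q)^2)$. Hence $\mathcal P(q)\sim2c_fh_q(\log q)^2$ as $q\to\infty$.

Let $r\le Q^{1/2-\varepsilon}$, and let $\varepsilon'>0$ be sufficiently small in terms of $\varepsilon$. The right side in Corollary \ref{cor:sharp} is at least $Q^{2-o(1)}/r$, as one sees from the multiples of $4r$. By \eqref{eq:upper}, the moduli $q\le Q^{1-\varepsilon'}$ contribute less than this by a power of $Q$. For the other moduli, bound the sharp cutoff above and below by sums of $O(\log Q)$ weights, with transition regions of relative length $Q^{-\varepsilon'}$. The terms of the moment are non-negative, so Theorem \ref{thm:central} gives the corollary. \qed

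\begin{thebibliography}{99}

\bibitem{Ar} J. Arthur, \emph{A trace formula for reductive groups I}, Duke Math. J. 45 (1978).

\bibitem{BBr} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. 174 (2011).

\bibitem{BBu} V. Blomer and J. Buttcane, \emph{Global decomposition of $GL(3)$ Kloosterman sums and the spectral large sieve}, J. Reine Angew. Math. 757 (2019).

\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. 25 (2015).

\bibitem{Bu} J. Buttcane, \emph{On sums of $SL(3,\Z)$ Kloosterman sums}, Ramanujan J. 32 (2013).

\bibitem{CLMR} V. Chandee, X. Li, K. Matom\"aki and M. Radziwi{\l\l}, \emph{The sixth moment of Dirichlet $L$-functions at the central point}, arXiv:2409.01457.

\bibitem{CL} Z. Chen and Y. Lin, \emph{The second moment of twisted modular $L$-functions and Dirichlet $L$-functions at the central point}, arXiv:2608.25812.

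\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005).

\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{The sixth power moment of Dirichlet $L$-functions}, Geom. Funct. Anal. 22 (2012).

\bibitem{CKLTB} J. B. Conrey, C.-H. Kwan, Y. Lin and C. L. Turnage-Butterbaugh, \emph{Critical zeros and unconditional mean value theorems for twisted $\mathrm{PGL}(2)$ and $\mathrm{PGL}(3)$ $L$-functions}, arXiv:2607.00282.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003).

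\bibitem{KN} E. M. K{\i}ral and M. Nakasuji, \emph{Parametrization of Kloosterman sets and $\SL_3$-Kloosterman sums}, Adv. Math. 403 (2022), 108392.

\bibitem{Kn} A. W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton Univ. Press, 1986.

\bibitem{KMS} E. Kowalski, Ph. Michel and W. Sawin, \emph{Bilinear forms with Kloosterman sums and applications}, Ann. of Math. 186 (2017).

\bibitem{Luo} W. Luo, \emph{Nonvanishing of $L$-functions for $GL(n,\mathbb A_{\mathbb Q})$}, Duke Math. J. 128 (2005).

\bibitem{MW1} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem{MW2} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Univ. Press, 1995.

\bibitem{Ve1} A. Venkatesh, \emph{Large sieve inequalities for $GL(n)$-forms in the conductor aspect}, Adv. Math. 200 (2006).

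\bibitem{Ve2} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\bibitem{Young} M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions}, Ann. of Math. 173 (2011).

\bibitem{Young2} M. P. Young, \emph{Bilinear forms with $GL_3$ Kloosterman sums and the spectral large sieve}, Int. Math. Res. Not. (2016).

\end{thebibliography}

\end{document}
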